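\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dft}{\operatorname{def}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Amenable groups and dimension expanders]{Amenable groups do not give dimension expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that representations of an amenable group, over arbitrary fields, never form a family of dimension expanders. In fact every finite-dimensional subspace of a representation lies in an almost invariant subspace of comparable dimension. For elementary amenable groups we also prove that all finite-dimensional unitary representations are close in the rank metric to direct sums of blocks of bounded size.
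\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many theorems about group actions suggest a question in linear algebra: does the statement survive when permutations are replaced by matrices, subsets by subspaces, and cardinality by dimension? We consider two basic facts about actions of amenable groups on finite sets. The first, due to Lubotzky and Weiss~\cite{LW}, is that such actions do not give expander graphs. The second, which goes back to Ornstein and Weiss~\cite{OW}, is that they can be cut into bounded pieces by a small modification.

The linear counterpart of an expander graph is defined as follows. Let $K$ be a field. Matrices $T_1,\ldots,T_n$ acting on $K^d$ form an \emph{$\eps$-dimension expander} if
$$
\dim(W+T_1W+\ldots+T_nW)\ge(1+\eps)\dim W
$$
for all subspaces $W$ with $\dim W\le d/2$. In a \emph{family} of dimension expanders $n$ and $\eps>0$ are fixed and $d$ is unbounded. Wigderson asked for explicit families. Lubotzky and Zelmanov~\cite{LZ} obtained them in characteristic zero from irreducible unitary representations of groups with property (T), and Bourgain and Yehudayoff~\cite{BY} obtained them over all fields. Lubotzky and Zelmanov also raised the opposite problem, of whether amenability rules out dimension expansion. For groups it reads as follows (as far as we know, this form is due to B.~Weiss): can the images of a fixed finite subset of an amenable group, under a sequence of representations, be a family of dimension expanders?

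The answer is easily seen to be negative for groups of subexponential growth, and for representations which permute the lines of a basis. Bartholdi~\cite{Ba1} proved that a permutation module has almost invariant subspaces exactly when the underlying action is amenable, and he recently extended this to module coalgebras over cocommutative Hopf algebras~\cite{Ba2}. A general representation, however, has no invariant basis or coproduct. In a unitary representation one can average over a F{\o}lner set and find projections which are almost invariant in the Hilbert--Schmidt norm (compare~\cite{Bek}). This excludes quantum expanders, but it gives no control of ranks, and there are unitary dimension expanders which are not quantum expanders~\cite{LQ}.

Our first theorem answers the question for all amenable groups and all fields. If $A$ is a finite subset of a group and $W$ is a subspace of a representation, we write $AW:=\sum_{a\in A}aW$.

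\begin{theorem}\label{tmain}
Let $\Ga$ be an amenable group, let $S\subset\Ga$ be finite and let $\eps>0$. There is a constant $C$ with the following property. For every field $K$, every $K\Ga$-module $V$ and every non-zero finite-dimensional subspace $U\subset V$ there is a subspace $W$ with $U\subset W\subset V$ such that
$$
\dim W\le C\dim U\qquad\text{and}\qquad\dim(W+SW)<(1+\eps)\dim W.
$$
In particular, the image of $S$ in a representation of dimension at least $2C$ is never an $\eps$-dimension expander.
\end{theorem}

We deduce it from a sharp inequality, Theorem~\ref{tgen}, which holds in every group.

\begin{remarks}
\begin{enumerate}
\item Applying the theorem to free solvable groups, we see that invertible matrices which generate solvable groups of bounded derived length cannot form a family of dimension expanders, even if the field varies.
\item Together with~\cite{Ba1}, the theorem shows that $\Ga$ is amenable if and only if every non-zero $K\Ga$-module has non-zero almost invariant finite-dimensional subspaces.
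\item For amenable \emph{algebras} the answer is the opposite one, even in the absence of zero divisors. We show this in Section~\ref{sec-alg}.
\end{enumerate}
\end{remarks}

We turn to cutting a whole representation into bounded pieces. For a $d\times d$ matrix $T$ let $\rank(T):=\dim(\im T)/d$. Recall that the \emph{elementary amenable} groups form the smallest class which contains the finite and the abelian groups and is closed under subgroups, quotients, extensions and directed unions.

\begin{theorem}\label{ttile}
Let $\Ga$ be an elementary amenable group, let $S\subset\Ga$ be finite and let $\eps>0$. There is a constant $L$ with the following property. For every $d$ and every representation $\pi\colon\Ga\to U(d)$ there are a direct sum decomposition $\C^d=\bigoplus_iE_i$ with $\dim E_i\le L$, and matrices $D_s$ preserving every $E_i$, such that $\rank(\pi(s)-D_s)\le\eps$ for all $s\in S$.
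\end{theorem}

This is a form of Elek's hyperfiniteness for modules~\cite{El2}. The decomposition is not required to be orthogonal. The theorem also holds for approximate representations (Theorem~\ref{tapprox}), and in that setting the closest results are the following. Elek and Grabowski~\cite{EG} constructed such decompositions for $\Z^k$, on the way to their theorem on almost commuting matrices. Elek~\cite{El2} and Bachner~\cite{Bac} constructed them for amenable skew fields and domains, for approximations in which all non-zero elements have almost full rank. We make no assumption on ranks, and the group may have torsion and exponential growth.

\begin{remarks}
\begin{enumerate}
\item Unitarity cannot be dropped. Any five matrices $\left(\begin{smallmatrix}1&X_j\\0&1\end{smallmatrix}\right)$ with blocks of size $d/2$ define a representation of $\Z^5$, and these depend on $\frac54d^2$ parameters. The $5$-tuples which satisfy the conclusion of Theorem~\ref{ttile} form a constructible set of dimension at most $d^2+5Ld+10\eps d^2$. This is smaller when $\eps<\frac1{40}$ and $d$ is large.
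\item We have not been able to decide whether Theorem~\ref{ttile} holds for all amenable groups.
\end{enumerate}
\end{remarks}

\section{The strategy of the proofs and the general statements}

Our starting point is the method of Elek and Grabowski~\cite{EG}. They apply all words of bounded length to a vector, the \emph{root}, and call the span a \emph{ballspace}. For commuting matrices, Macaulay's theorem shows that a ballspace of large radius is almost invariant, whatever linear relations the root satisfies. They then fill the space with ballspaces by an Ornstein--Weiss argument, in which orthogonality plays the role of disjointness.

For an amenable group one would like to apply a F{\o}lner set $F$ to the root. The difficulty is that linear relations may collapse the interior of $F$ and leave its boundary independent. Our substitute for Macaulay's theorem says that this can always be repaired by passing to a subset of $F$. We take the subset which maximises its cardinality minus $t$ times the dimension of its ballspace, and we average over $t$. This proves Theorem~\ref{tmain}.

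The packing argument of~\cite{EG} needs in addition that doubling the radius multiplies the dimension of a ballspace by a bounded factor. This fails in groups of exponential growth. To prove Theorem~\ref{ttile} we therefore pass from a normal subgroup $N$ to $\Ga$ when $\Ga/N$ is finite or cyclic, and we use whole $N$-invariant subspaces as roots. Unitarity lets us shrink a root until each further translate is either independent of the ballspace or contained in it in a strong sense (Lemma~\ref{lem-shrink}). A decomposition of the root then extends to the ballspace (Lemma~\ref{lem-chart}), and the orthogonal packing only has to be done in the direction of $\Ga/N$ (Lemma~\ref{lem-pack}).

\subsection*{Definitions and the general statements}

Let $V$ be a $K\Ga$-module, let $R\subset V$ be a finite-dimensional subspace and let $A\subset\Ga$ be finite. We call $AR$ the \emph{ballspace} with root $R$ and shape $A$.

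\begin{theorem}\label{tgen}
Let $\Ga$ be any group and let $S,F\subset\Ga$ be finite and non-empty. For every $K\Ga$-module $V$ and every non-zero finite-dimensional subspace $R\subset V$ there is a non-empty set $A\subset F$ such that
$$
\frac{\dim(SAR)}{\dim(AR)}\le\frac{|SF|}{|F|}.
$$
\end{theorem}

For $V=K\Ga$ and $R=K\cdot1$ the left-hand side is $|SA|/|A|$, so the bound cannot be improved.

\begin{proof}[Proof of Theorem~\ref{tmain}, assuming Theorem~\ref{tgen}]
We may assume that $1\in S$. Choose a finite set $F$ with $|SF|<(1+\eps)|F|$ and put $C:=|F|^2$. Apply Theorem~\ref{tgen} to the root $R:=F^{-1}U$, and let $W:=AR$. Then $\dim W\le C\dim U$ and $\dim(SW)<(1+\eps)\dim W$. For any $a\in A$ we have $U=aa^{-1}U\subset W$. The last sentence of the theorem is the case $\dim U=1$.
\end{proof}

Theorem~\ref{ttile} is a special case of the following statement.

\begin{theorem}\label{tapprox}
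Let $\Ga$ be elementary amenable, let $S\subset\Ga$ be finite and let $\eps>0$. There are $L$, $\de>0$ and a finite set $T\subset\Ga$ such that the conclusion of Theorem~\ref{ttile} holds for every $d$ and every map $\pi\colon\Ga\to U(d)$ with
$$
\rank\big(\pi(gh)-\pi(g)\pi(h)\big)\le\de\qquad\text{for all }g,h\in T.
$$
\end{theorem}

\section{Submodularity preliminaries}

A real function $f$ on a lattice is \emph{submodular} if
$$
f(A\vee B)+f(A\wedge B)\le f(A)+f(B)
$$
for all $A$ and $B$. If $A$ and $B$ both minimise $f$, then this inequality shows that $A\vee B$ does too. Consider the lattice of subsets of a finite set, or of subspaces of a finite-dimensional space. It follows that on such a lattice every submodular function with finitely many values has a \emph{largest minimiser}, which contains all the others.

Let $h$ be a submodular function on the finite subsets of some set, with $h(\emptyset)=0$ and $h(A)>0$ for $A\ne\emptyset$. For a finite set $F$ and $t>0$, let $F_t$ be the largest minimiser of the submodular function
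$$
f_t(A):=t\cdot h(A)-|A|
$$
among the subsets of $F$. The sets $F_t$ form the classical \emph{principal partition} of $F$ (see~\cite{Fuj}), a relative of the Harder--Narasimhan filtration. Similar extremal subsets are used in additive combinatorics, for example in~\cite{Pet}. We prove the two properties which we need.

\begin{proposition}\label{prop-core}
\begin{enumerate}
\item If $F\subset F'$ then $F_t\subset F'_t$ for all $t>0$.
\item The map $t\mapsto F_t$ is piecewise constant, and $\int_0^\infty h(F_t)\,dt=|F|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $F_t\cap F'_t\subset F$, we have $f_t(F_t)\le f_t(F_t\cap F'_t)$. Hence
$$
f_t(F_t\cup F'_t)\le f_t(F'_t)+f_t(F_t)-f_t(F_t\cap F'_t)\le f_t(F'_t).
$$
Thus $F_t\cup F'_t$ is a minimiser among the subsets of $F'$, which gives (1).

For (2), consider the finitely many affine functions $t\mapsto f_t(A)$ with $A\subset F$, and let $m(t)$ be their minimum. Between consecutive crossing points of these functions $F_t$ is constant and $m'(t)=h(F_t)$. It remains to note that $m$ is continuous, that $m(0)=-|F|$, and that $m(t)=0$ for large $t$.
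\end{proof}

For subspaces $U,U'$ of a finite-dimensional space we put
$$
\rho(U,U'):=\dim(U+U')-\dim(U\cap U').
$$
This is a metric. It equals $2\dim(U+U')-\dim U-\dim U'$, so it is submodular as a function of $U$.

The next lemma is of the same kind as the results of Kazhdan and Polishchuk~\cite{KP} on uniformly almost invariant subspaces. It will be important that the bound is linear in $r$ and does not involve the sizes of the blocks.

\begin{lemma}\label{lem-cut}
Let $E=\bigoplus_{i\in I}E_i$ be a finite-dimensional complex vector space, with $I$ finite, and let $\Phi\colon E\to E$ be linear. Suppose that $\dim(E'+\Phi E')\le\dim E'+r$ whenever $E'$ is a sum of some of the $E_i$. Then there is a linear map $D$ preserving every $E_i$ such that $\dim\im(\Phi-D)\le4r$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the finite group of those operators which act on each $E_i$ by a sign. For $\sigma\in\Sigma$ the operator $\sigma\Phi\sigma-\Phi$ is $-2$ times the sum of the two off-diagonal corners of $\Phi$ with respect to the eigenspaces of $\sigma$. Its image therefore has dimension at most $2r$. Let $\Sigma$ act diagonally on $E\oplus E$, and let $G\subset E\oplus E$ be the graph of $\Phi$. Then $\sigma G$ is the graph of $\sigma\Phi\sigma$, so $\rho(G,\sigma G)\le4r$.

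Let $U$ be the largest minimiser of the submodular function
$$
f(U):=\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}\rho(U,\sigma G).
$$
Since $f$ is $\Sigma$-invariant, so is $U$. Hence $\rho(U,G)=f(U)\le f(G)\le4r$, and $U=\bigoplus_iU_i$ with $U_i\subset E_i\oplus E_i$.

Choose a complement $U'_i$ of $U_i\cap(0\oplus E_i)$ in $U_i$. It is contained in the graph of some linear map $D_i\colon E_i\to E_i$. Let $D:=\bigoplus_iD_i$ and $U':=\bigoplus_iU'_i$. The codimension of $U'$ in $U$ is $\dim(U\cap(0\oplus E))$. This is at most $\dim U-\dim(U\cap G)$, because $G\cap(0\oplus E)=0$. Therefore
$$
\dim(U'\cap G)\ge2\dim(U\cap G)-\dim U=\dim E-\rho(U,G).
$$
The first coordinate projection embeds $U'\cap G$ in $\ker(\Phi-D)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{tgen}}

For finite $A\subset\Ga$ let $h(A):=\dim(AR)$. We have $(A\cup B)R=AR+BR$ and $(A\cap B)R\subset AR\cap BR$, so $h$ is submodular. It is also monotone, it vanishes only on the empty set, and $h(gA)=h(A)$ for all $g\in\Ga$.

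The last property implies that $(gF)_t=gF_t$. By Proposition~\ref{prop-core}(1), for every $s\in S$ we get $sF_t=(sF)_t\subset(SF)_t$. Thus $SF_t\subset(SF)_t$, and Proposition~\ref{prop-core}(2) gives
$$
\int_0^\infty h(SF_t)\,dt\le\int_0^\infty h\big((SF)_t\big)\,dt=|SF|=\frac{|SF|}{|F|}\int_0^\infty h(F_t)\,dt.
$$
The first and the last integrand vanish when $F_t=\emptyset$, and the remaining values of $t$ form a set of positive measure. So for some $t$ the set $A:=F_t$ is non-empty and satisfies $h(SA)\le\frac{|SF|}{|F|}h(A)$. \qed

\section{Proof of Theorem~\ref{tapprox}}

It is convenient to work in an ultraproduct, where almost invariant subspaces become invariant. We fix a non-principal ultrafilter $\omega$ on the positive integers. Limits in $n$, and the notation $o(d_n)$, always refer to $\omega$.

An \emph{asymptotic representation} of a countable group $\Ga$ is a sequence of maps $\pi_n\colon\Ga\to U(d_n)$ such that $\rank(\pi_n(gh)-\pi_n(g)\pi_n(h))\to0$ for all $g,h\in\Ga$. Given one, let $\cL$ be the set of sequences of subspaces $W_n\subset\C^{d_n}$, where two sequences are identified if $\rho(W_n,W'_n)=o(d_n)$. For $W\in\cL$ we put $\dim W:=\lim\dim(W_n)/d_n$, and we let $V\in\cL$ be the class of the sequence $\C^{d_n}$.

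Sums, intersections and orthogonal complements are $1$-Lipschitz for $\rho$ in each variable, so they are well defined on $\cL$. The formula $gW:=(\pi_n(g)W_n)$ defines an action of $\Ga$ which preserves these operations and the dimension. We write $W\subset W'$ if $W+W'=W'$. In this case every representative of $W'$ contains a representative of $W$, the element $W'\ominus W:=W'\cap W^\perp$ has dimension $\dim W'-\dim W$, and this number is zero only if $W=W'$.

As a metric ultraproduct, $\cL$ is complete. Increasing sequences are Cauchy, so countable sums exist. A family of pairwise orthogonal non-zero elements is countable, and its dimensions add up to the dimension of its sum. We will also use the usual diagonal argument, in the following form.

\begin{lemma}\label{lem-diag}
Let $P\in\cL$ and $Z_1,Z_2,\ldots\subset P$. After passing to a subsequence, there is $Z\subset P$ such that $\dim(BZ)=\lim_{m\to\infty}\dim(BZ_m)$ for all finite $B\subset\Ga$.
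\end{lemma}

\begin{proof}
Enumerate the finite subsets of $\Ga$, and pass to a subsequence along which all the limits exist. Choose representatives $Z_{m,n}\subset P_n$. Let $m(n)$ be the largest $m\le n$ such that $\dim(\pi_n(B)Z_{m,n})/d_n$ is within $1/m$ of $\dim(BZ_m)$ for the first $m$ sets $B$, with $m(n):=1$ if there is none. Then $m(n)\to\infty$ along $\omega$, and we take $Z:=(Z_{m(n),n})$.
\end{proof}

\begin{definition}
A \emph{chart} for $W\in\cL$ is a sequence $J$ of linear maps $J_n\colon E_n\to\C^{d_n}$ such that
\begin{enumerate}
\item each $E_n$ is a finite direct sum of \emph{blocks} $E_{n,i}$, and $\sup_{n,i}\dim E_{n,i}<\infty$,
\item $\dim\ker J_n=o(d_n)$, and the sequence $\im J_n$ represents $W$.
\end{enumerate}
The \emph{defect} of $J$ at $g\in\Ga$ is
$$
\dft_J(g):=\lim\frac1{d_n}\min_D\dim\im\big(\pi_n(g)J_n-J_nD\big),
$$
where $D$ runs over the endomorphisms of $E_n$ which preserve all blocks. A countable group $\Ga$ is \emph{tileable} if for every asymptotic representation, every finite $S\subset\Ga$ and every $\eps>0$ there is a chart for $V$ with defect at most $\eps$ on $S$.
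\end{definition}

If $\Ga$ is tileable, then such charts exist for every non-zero $\Ga$-invariant $W\in\cL$. Indeed, the subspace $W_n\cap\pi_n(g)^{-1}W_n$ has codimension $o(d_n)$ in $W_n$, and the restriction of $\pi_n(g)$ to it extends to a unitary of $W_n$. These unitaries form an asymptotic representation, to which we can apply the definition.

In the next three lemmas we fix a countable group $\Ga$, an asymptotic representation of it, and a tileable normal subgroup $N$. Let $\cL_N$ be the set of $N$-invariant elements of $\cL$. It is closed under countable sums, intersections, orthogonal complements and the action of $\Ga$.

\begin{definition}
Let $B\subset\Ga$ be finite and non-empty, and let $0\ne Y\in\cL_N$. The pair $(B,Y)$ is \emph{free} if $\dim(BY)=|B|\dim Y$. It \emph{absorbs} $g\in\Ga$ if $gZ\subset BZ$ for all $Z\in\cL_N$ with $Z\subset Y$.
\end{definition}

Freeness means that the translates $bY$, $b\in B$, are independent, so it passes to smaller roots. Absorption passes to smaller roots and larger shapes. The absorbed elements form a union of cosets of $N$ which contains $BN$.

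\begin{lemma}\label{lem-shrink}
If a free pair $(B,Y)$ does not absorb $g$, then there is $Y'\subset Y$ such that $(B\cup\{g\},Y')$ is free.
\end{lemma}

\begin{proof}
Take $Z\in\cL_N$ with $Z\subset Y$ and $gZ\not\subset BZ$. Then $Y':=Z\ominus(Z\cap g^{-1}BZ)$ is a non-zero element of $\cL_N$, and
$$
gY'\cap BY'\subset g(Y'\cap g^{-1}BZ)=0.\qedhere
$$
\end{proof}

The next lemma says that a free ballspace can be cut into bounded pieces, with an error coming only from the translates which are not absorbed.

\begin{lemma}\label{lem-chart}
Let $(B,Y)$ be free, let $S\subset\Ga$ be finite and let $\eta>0$. For $s\in S$ let $c_s$ be the number of $b\in B$ such that $sb$ is not absorbed. Then there is a chart $\widetilde J$ for $BY$ such that
$$
\dft_{\widetilde J}(s)\le\eta+c_s\dim Y\qquad\text{for all }s\in S.
$$
\end{lemma}

\begin{proof}
Let $\theta:=\eta/(4|B|^2)$, and let $T$ be the set of absorbed elements of $SB$. We claim that there are a finite set $H\subset N$ and $\de>0$ such that, for all $Z\in\cL$ with $Z\subset Y$, the condition
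\begin{equation}\label{eq-inv}
\dim(Z+hZ)\le\dim Z+\de\quad\text{for all }h\in H
\end{equation}
implies
\begin{equation}\label{eq-abs}
\dim(BZ+gZ)\le\dim(BZ)+\theta\quad\text{for all }g\in T.
\end{equation}
Otherwise we take counterexamples $Z_m$ with $H$ exhausting $N$ and $\de\to0$. Lemma~\ref{lem-diag} then gives an $N$-invariant $Z\subset Y$ with $\dim(BZ+gZ)\ge\dim(BZ)+\theta$ for some $g\in T$. This is impossible, as $g$ is absorbed.

Since $N$ is tileable, there is a chart $J_n\colon E_n\to\C^{d_n}$ for $Y$ with defect at most $\de$ on $H$. Define
$$
\widetilde J_n\colon E_n^B\to\C^{d_n},\qquad(e_b)_{b\in B}\mapsto\sum_{b\in B}\pi_n(b)J_ne_b,
$$
and take the spaces $E_{n,i}^B$ as blocks. The images represent $BY$, and by freeness the kernels have dimension $o(d_n)$. So $\widetilde J$ is a chart for $BY$.

Let $g\in T$. As $gY\subset BY$, there are linear maps $\Phi_n=(\Phi_{n,b})_{b\in B}\colon E_n\to E_n^B$ with
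$$
\dim\im\big(\pi_n(g)J_n-\widetilde J_n\Phi_n\big)=o(d_n).
$$
Fix $b\in B$. Let $E'_n\subset E_n$ be a sum of blocks for which
$$
r_n:=\dim(E'_n+\Phi_{n,b}E'_n)-\dim E'_n
$$
is as large as possible, and let $Z:=(J_nE'_n)$. Block-preserving maps preserve $E'_n$, so $Z$ satisfies \eqref{eq-inv}, and hence \eqref{eq-abs}. Since $\dim\ker\widetilde J_n=o(d_n)$, we obtain
\begin{align*}
\lim\frac{r_n}{d_n}&\le\lim\frac{\dim\big((E'_n)^B+\Phi_nE'_n\big)-\dim\big((E'_n)^B\big)}{d_n}\\
&=\dim(BZ+gZ)-\dim(BZ)\le\theta.
\end{align*}
We now apply Lemma~\ref{lem-cut} to each $\Phi_{n,b}$. This gives maps $D^g_n\colon E_n\to E_n^B$, sending each $E_{n,i}$ into $E_{n,i}^B$, such that
\begin{equation}\label{eq-col}
\lim\frac1{d_n}\dim\im\big(\pi_n(g)J_n-\widetilde J_nD_n^g\big)\le4|B|\theta.
\end{equation}

Finally, let $s\in S$. Define $D_n\colon E_n^B\to E_n^B$ on the $b$-th copy of $E_n$ to be $D_n^{sb}$ if $sb\in T$, and $0$ otherwise. Then $D_n$ preserves the blocks. On the $b$-th copy, $\pi_n(s)\widetilde J_n$ agrees with $\pi_n(sb)J_n$ on a subspace of codimension $o(d_n)$. So by \eqref{eq-col} this copy contributes at most $4|B|\theta$ to the defect if $sb\in T$, and in any case it contributes at most $\dim Y$. Summing over $b$ gives the required bound.
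\end{proof}

The orthogonal packing of ballspaces from~\cite[Section 4]{EG} enters in the last case of the following proof.

\begin{lemma}\label{lem-pack}
Suppose that $\Ga/N$ is finite or infinite cyclic. Let $S\subset\Ga$ be finite and let $\eps>0$. Then every non-zero $\Ga$-invariant $W\in\cL$ contains a non-zero $\Ga$-invariant $W'$ which has a chart with defect at most $\eps\dim W'$ on $S$.
\end{lemma}

\begin{proof}
All roots in this proof are contained in $W$. If some free pair $(B,Y)$ absorbs all of $\Ga$, then $W':=BY$ is $\Ga$-invariant, and Lemma~\ref{lem-chart} with $\eta=\eps\dim W'$ provides the chart. When $\Ga/N$ is finite such a pair exists: we start with $(\{1\},W)$, go through a set of coset representatives, and apply Lemma~\ref{lem-shrink} whenever the current one is not absorbed.

Now let $\Ga/N$ be infinite cyclic, generated by the image of $u\in\Ga$, and put $B_k:=\{1,u,\ldots,u^{k-1}\}$. Suppose that some free pair $(B_k,Y)$ absorbs $u^k$. For every $Z\in\cL_N$ with $Z\subset Y$ we then have $uB_kZ\subset B_kZ$, and comparing dimensions gives equality. So $B_kZ$ is $\Ga$-invariant. Hence the pair absorbs all of $\Ga$, and we are done.

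We may therefore assume that there is no such pair. By Lemma~\ref{lem-shrink} and induction on $k$, every non-zero $Z\in\cL_N$ with $Z\subset W$ contains, for each $k$, a root $Y$ such that $(B_k,Y)$ is free.

Fix $k$. Take a maximal family of roots $Y_\alpha$ such that the pairs $(B_k,Y_\alpha)$ are free and the ballspaces $B_kY_\alpha$ are pairwise orthogonal. Let $Y$ be the sum of the $Y_\alpha$. By orthogonality, $(B_k,Y)$ is free. If $Y'\subset W\ominus B_k^{-1}B_kY$, then $B_kY'$ is orthogonal to $B_kY$. Thus maximality forces $W=B_k^{-1}B_kY$. Since $|B_k^{-1}B_k|<2k$, we get
\begin{equation}\label{eq-half}
\frac{\dim W}{2k}\le\dim Y\le\frac1k.
\end{equation}

Choose $a\ge1$ with $S\subset\bigcup_{|j|\le a}u^jN$, and an integer $l\ge2a/\eps$. For $m\ge1$ take the root $Y$ constructed above for $k=lm$, and let
$$
X_m:=Y+u^lY+\ldots+u^{(m-1)l}Y.
$$
The pair $(B_l,X_m)$ is free, and \eqref{eq-half} gives
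$$
\dim X_m\ge\frac{\dim W}{2l},\qquad\dim(X_m+u^lX_m)\le\dim X_m+\frac1m.
$$
By Lemma~\ref{lem-diag} there is a non-zero $X\in\cL_N$ with $X\subset W$, such that $(B_l,X)$ is free and $u^lX=X$. Then $W':=B_lX$ is $\Ga$-invariant. For $s\in S$, all but at most $a$ elements $b\in B_l$ satisfy $sb\in B_lN$, and these $sb$ are absorbed. As $a\dim X\le\frac\eps2\dim W'$, we conclude by Lemma~\ref{lem-chart} with $\eta=\frac\eps2\dim W'$.
\end{proof}

\begin{proposition}\label{prop-EG}
Countable elementary amenable groups are tileable.
\end{proposition}

\begin{proof}
First let $\Ga$ be countable, with a tileable normal subgroup $N$ such that $\Ga/N$ is finite or infinite cyclic. Fix an asymptotic representation, a finite $S\subset\Ga$ and $\eps>0$. Take a maximal orthogonal family of non-zero $\Ga$-invariant elements $W_\alpha$, each having a chart with defect at most $\eps\dim W_\alpha$ on $S$. The orthogonal complement of their sum is invariant, so it is zero by Lemma~\ref{lem-pack}. Choose finitely many $W_\alpha$ of total dimension at least $1-\eps$. On the complement of their sum take any chart with one-dimensional blocks; its defect is at most $\eps$. The direct sum of all these charts is a chart for $V$ with defect at most $2\eps$ on $S$. Thus $\Ga$ is tileable.

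Call a group $Q$ \emph{admissible} if a countable group $\Ga$ is tileable whenever it has a homomorphism to $Q$ with tileable kernel. We have just shown that finite groups and $\Z$ are admissible. An extension of admissible groups is admissible, by applying the definition twice. A directed union of admissible groups is admissible, because any finite $S\subset\Ga$ lies in the preimage of one of them, and that preimage is tileable. In particular abelian groups are admissible.

Chou~\cite{Chou} proved that every elementary amenable group is obtained from finite and abelian groups using only extensions and directed unions. So these groups are admissible. The trivial group is tileable, and the proposition follows by considering the identity homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tapprox}]
We may replace $\Ga$ by the subgroup generated by $S$, so let $\Ga$ be the increasing union of finite sets $T_n$. If the theorem fails, then for each $n$ there is a counterexample $\pi_n\colon\Ga\to U(d_n)$ for $L=n$, $\de=1/n$ and $T=T_n$. Necessarily $d_n>n$. The maps $\pi_n$ form an asymptotic representation, so Proposition~\ref{prop-EG} gives a chart $J$ for $V$ with defect at most $\eps/2$ on $S$.

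The kernel and the cokernel of $J_n$ have dimension $o(d_n)$. By deleting blocks and adding one-dimensional blocks, of total dimension $o(d_n)$, we can arrange that $\dim E_n=d_n$. We can then make $J_n$ invertible by adding a map whose image has dimension $o(d_n)$. These changes do not increase the defect. Hence for $\omega$-almost all $n$ there are block-preserving maps $D_{n,s}$ with
$$
\rank\big(\pi_n(s)-J_nD_{n,s}J_n^{-1}\big)\le\eps\qquad\text{for all }s\in S.
$$
The summands of the decomposition $\C^{d_n}=\bigoplus_iJ_nE_{n,i}$ have dimension bounded independently of $n$. For large $n$ this contradicts the choice of $\pi_n$.
\end{proof}

\section{Amenable algebras can give dimension expanders}\label{sec-alg}

Following Elek~\cite{El1}, a finitely generated algebra $\mathcal A$ is \emph{amenable} if it is an increasing union of finite-dimensional subspaces $W_m$ such that $\dim(W_m+aW_m)/\dim W_m\to1$ for all $a\in\mathcal A$. The proof of Theorem~\ref{tgen} counts elements of a F{\o}lner set, and our last result shows that a F{\o}lner subspace cannot be used instead.

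\begin{proposition}
Over every field $K$ there is a finitely generated amenable algebra without zero divisors which maps onto the free algebra $K\langle x,y\rangle$.
\end{proposition}

Every pair of matrices therefore defines a representation of this algebra. Over $\C$ this includes the dimension expanders which~\cite{LZ} associates to a two-element generating set of $SL_3(\Z)$.

\begin{proof}
Let $\Lambda\cong\Z[\frac12]\rtimes\Z$ be the group generated by the affine maps $x\colon z\mapsto2z$ and $y\colon z\mapsto2z+1$. A positive word of length $m$ in $x$ and $y$ is a map $z\mapsto2^mz+j$, and the binary digits of $j$ determine the word. So $x$ and $y$ generate a free subalgebra of $K\Lambda$.

Let $t$ be a central variable, and let $\mathcal A\subset K\Lambda[t]$ be the unital subalgebra generated by $x$, $y$, $t$, $tx^{-1}$ and $ty^{-1}$. It has no zero divisors, since $K\Lambda$ is a skew Laurent polynomial ring over a commutative domain. Setting $t=0$ maps $\mathcal A$ onto $K\langle x,y\rangle$.

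The five generators belong to the infinite amenable group $\Lambda\times\langle t\rangle$. For every finite subset $F$ of this group we have $Ft^j\subset\mathcal A$ when $j$ is large. Taking F{\o}lner sets for $F$, we obtain subspaces of $\mathcal A$ which have arbitrarily large dimension and are as close to invariant as we wish. Adding a fixed finite-dimensional subspace to them preserves both properties, so the subspaces $W_m$ can be chosen inductively.
\end{proof}

\end{document}
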